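\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title{An elementary characterization of connective Bieberbach groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Dadarlat and Weld that the connective
Bieberbach groups are exactly the poly-$\Z$ ones. The argument also shows that every
connective group is locally indicable.
\end{abstract}
\maketitle

\section{Introduction}
Connectivity was introduced by Dadarlat and Pennig \cite{DP-nil}, \cite{DP} in their study of
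unsuspended $E$-theory. A separable $C^*$-algebra $A$ is connective if there is an injective
$*$-homomorphism
\begin{equation}\label{eq:conn}
\Phi: A\to \prod_n B_n\Big/\bigoplus_n B_n,\qquad B_n=C_0((0,1],D_n),
\end{equation}
with a completely positive contractive lift, where each $D_n$ is the algebra of bounded
operators on $\ell^2$. For nuclear $A$, the definition is stated in \cite{DW} with
$D_n=M_n(\C)$ and no lift. Our proofs apply to both formulations. A countable discrete group
$G$ is connective if its augmentation ideal $I(G)$ is connective. Here $I(G)\subset C^*(G)$
is the kernel of the trivial character $\iota$, and its spectrum is the open subset
$\widehat{G}\setminus\{\iota\}$ of the unitary dual.

By a Bieberbach group we mean a torsion free, discrete, co-compact group $G$ of isometries
of $\R^k$, $k\geq 1$. The first Bieberbach theorem \cite{Charlap} says that the translations
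in $G$ form a normal subgroup $N\cong\Z^k$ of finite index. In particular all subgroups of $G$
are finitely generated. A group is poly-$\Z$ if it has a finite subnormal series with infinite
cyclic quotients.

Dadarlat and Pennig \cite{DP} found that Bieberbach groups with cyclic holonomy are connective
and that the Hantzsche-Wendt group is not. Dadarlat and Weld then ruled out every Bieberbach
group $G$ for which $H_1(G,\Z)=G/[G,G]$ is finite \cite[Thm.~1.1]{DW}. They did so through
Mackey's description of $\widehat{G}$ and an analysis of the fixed points of $G$ on the torus
$\widehat{N}$. We replace that argument by a one-line inequality, which needs neither a
lattice nor amenability.

\begin{theorem}\label{thm:a}
If a countable group $G$ has a nontrivial finitely generated subgroup $H$ with $H_1(H,\Z)$
finite, then $G$ is not connective. In other words, connective groups are locally indicable.
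\end{theorem}

Our main purpose is to give a simpler proof of the full characterization.

\begin{theorem}[{Dadarlat--Weld \cite[Thm.~1.2]{DW}}]\label{thm:char}
For a Bieberbach group $G$, the four conditions below are equivalent.
\begin{itemize}
\item[(i)] $G$ is connective.
\item[(ii)] $Z(H)\neq\{1\}$ for each subgroup $H\neq\{1\}$ of $G$.
\item[(iii)] $G$ is poly-$\Z$.
\item[(iv)] The only compact open subset of $\widehat{G}\setminus\{\iota\}$ is the empty set.
\end{itemize}
\end{theorem}

In \cite{DW}, the implication (iii) $\Rightarrow$ (i) rests on permanence theorems for
connectivity from \cite{DP} and \cite{DPS}. The equivalence (i) $\Leftrightarrow$ (iv) rests on
results of Pasnicu and R{\o}rdam \cite{PR} and of Gabe \cite{Gabe}, the latter proved with the
ideal-related $\mathcal{O}_2$-embedding theorem. None of these is used here. We prove the cycle
(i) $\Rightarrow$ (iv) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i) directly, assuming
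only the first Bieberbach theorem and textbook facts about $C^*$-algebras. There are two ideas.
If $H_1(H,\Z)$ is finite, then no nontrivial representation of $H$ is close in norm to the
identity on the generators. If $G$ is a poly-$\Z$ Bieberbach group, then a separating family of
finite dimensional representations of $G$ can be deformed to trivial ones.

\section{Groups with finite first homology}\label{sec:2}
In this section we prove Theorem~\ref{thm:a}. Group representations are unitary, and a
representation is called trivial if it sends every group element to the identity operator.
Compact spaces are not assumed to be Hausdorff. We use two standard facts about the spectrum
$\widehat{A}$ of a $C^*$-algebra $A$, see \cite[3.2.2, 3.3.2, 3.3.7]{Dix}.
\begin{itemize}
\item[(S1)] The open subsets of $\widehat{A}$ are the sets $\{\pi:\pi(J)\neq 0\}$, where $J$ is a
closed two-sided ideal of $A$.
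\item[(S2)] For $a\in A$, the set $\{\pi:\|\pi(a)\|>c\}$ is open if $c\geq 0$, and the set
$\{\pi:\|\pi(a)\|\geq c\}$ is compact if $c>0$.
\end{itemize}

The estimate in the next proof is an elementary instance of Weil's principle that vanishing of
first cohomology forces local rigidity \cite{Weil}. It comes from the classical relation between
$H_1$ and the square of the augmentation ideal. Netzer and Thom \cite[Sec.~4]{NT} use that
relation in a similar way to study sums of squares in group rings.

\begin{proposition}\label{prop:gap}
Let $G$ be a discrete group and let $H$ be a nontrivial finitely generated subgroup with
$H_1(H,\Z)$ finite. Then
\[U=\{\pi\in\widehat{G}:\ \pi|_H \text{ is not trivial}\}\]
is a nonempty compact open subset of $\widehat{G}\setminus\{\iota\}$.
\end{proposition}
\begin{proof}
Let $S$ be a finite generating set of $H$, with word length $|\cdot|$. In the group ring $\R[H]$,
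let $W$ be the linear span of the products $(g-1)(h-1)$, $g,h\in H$. The identity
\[gh-1=(g-1)+(h-1)+(g-1)(h-1)\]
shows that $g\mapsto (g-1)+W$ is a homomorphism from $H$ to the additive group of the vector
space $\R[H]/W$. It vanishes, because $H_1(H,\Z)$ is finite. Thus for each $s\in S$ we can fix an
expression as a finite sum
\[s-1=\sum_i c_{s,i}\,(g_{s,i}-1)(h_{s,i}-1).\]
Choose $C>0$ with $\sum_i|c_{s,i}|\,|g_{s,i}|\,|h_{s,i}|\leq C$ for all $s\in S$.

For a representation $\pi$ of $G$, put $\varepsilon=\max_{s\in S}\|\pi(s)-1\|$. The triangle
inequality gives $\|\pi(g)-1\|\leq|g|\,\varepsilon$ for $g\in H$. Applying $\pi$ to the expressions
above, we obtain
\[\varepsilon\leq C\varepsilon^2.\]
So either $\varepsilon=0$ or $\varepsilon\geq 1/C$, and therefore
\[U=\bigcup_{s\in S}\{\pi:\|\pi(s-1)\|>0\}=\bigcup_{s\in S}\{\pi:\|\pi(s-1)\|\geq 1/C\}.\]
By (S2), $U$ is both open and compact. It does not contain $\iota$, and it is nonempty because
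$s-1\neq 0$ in $C^*(G)$ for some $s\in S$.
\end{proof}

The following obstruction is due to Dadarlat and Pennig \cite[Prop.~2.7(i)]{DP}, who obtain it
from a projection in $A\otimes\mathcal{O}_2$. The intermediate value theorem is enough.
Connectedness of the interval plays the same role in the proof of (iii) $\Rightarrow$ (iv) in
Gabe's main theorem \cite{Gabe}.

\begin{lemma}\label{lem:ivt}
If $\widehat{A}$ has a nonempty compact open subset $U$, then there is no injective
$*$-homomorphism $\Phi$ as in \eqref{eq:conn}, for any choice of $C^*$-algebras $D_n$.
\end{lemma}
\begin{proof}
Write $U=\{\pi:\pi(J)\neq0\}$ as in (S1). The open sets $\{\pi:\|\pi(a)\|>1\}$, $a\in J$, cover
$U$, so those with $a$ in some finite set $F\subset J$ already do. For a $*$-homomorphism $\theta$
from $A$ to any $C^*$-algebra, put $p(\theta)=\max_{a\in F}\|\theta(a)\|$. If $p(\theta)>0$, some
irreducible representation $\rho$ of $\theta(A)$ is nonzero on $\theta(F)$. Then $\rho\theta\in U$,
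and so $p(\theta)\geq p(\rho\theta)>1$. In particular $p$ never takes the value $1$.

Suppose that $\Phi$ exists. Then $p(\Phi)>0$, hence $p(\Phi)>1$. Represent $\Phi(a)$, for $a\in F$,
by a sequence $(a_n)_n\in\prod_nB_n$, and set $f_n(t)=\max_{a\in F}\|a_n(t)\|$. These functions are
continuous on $[0,1]$, vanish at $0$, and satisfy $\limsup_n\|f_n\|_\infty=p(\Phi)>1$. Choose $t_n$
with $f_n(t_n)=\min\{1,\|f_n\|_\infty\}$. Composing $\Phi$ with evaluation at the points $t_n$ gives
a $*$-homomorphism $\theta:A\to\prod_nD_n/\bigoplus_nD_n$ with $p(\theta)=\limsup_nf_n(t_n)=1$, a
contradiction.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:a}.}
By Proposition~\ref{prop:gap}, Lemma~\ref{lem:ivt} applies to $A=I(G)$. \qed

\section{Poly-$\Z$ Bieberbach groups}\label{sec:3}
In this section we prove Theorem~\ref{thm:char}. Throughout, $G$ is a Bieberbach group with
translation subgroup $N$. The group theory that we need is well known, see
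\cite[Prop.~1.4]{HS}, and is contained in the following lemma.

\begin{lemma}\label{lem:center}
Let $H$ be a subgroup of $G$.
\begin{itemize}
\item[(a)] If $\varphi:H\to\Z$ is a surjective homomorphism, then $\varphi(z)>0$ for some $z\in Z(H)$.
\item[(b)] If $Z(H)\neq\{1\}$, then $H$ maps homomorphically onto $\Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $H\cap N$ has finite index in $H$, it contains an element $x$ with $\varphi(x)>0$. The
conjugates of $x$ in $H$ form a finite subset of the abelian group $H\cap N$. Their product $z$ is
central in $H$, and $\varphi(z)$ is a positive multiple of $\varphi(x)$.

(b) Let $1\neq z\in Z(H)$. Some positive power $z^n$ is the translation by a vector $v$, and
$v\neq0$ as $G$ is torsion free. Write $h\in H$ as $\xi\mapsto R_h\xi+b_h$ with $R_h$ orthogonal.
Since $h$ commutes with $z^n$, we have $R_hv=v$. From $b_{gh}=b_g+R_gb_h$ it follows that
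$h\mapsto\langle b_h,v\rangle$ is a homomorphism $H\to\R$, with value $\|v\|^2$ at $z^n$. Its image
is a nonzero finitely generated subgroup of $\R$, and so maps onto $\Z$.
\end{proof}

Call a representation $\pi:H\to U(d)$, $d<\infty$, \emph{null-homotopic} if there are
representations $\pi_t:H\to U(d)$, $t\in[0,1]$, such that $\pi_0$ is trivial, $\pi_1=\pi$, and
$t\mapsto\pi_t(h)$ is continuous for each $h\in H$. Call a family of representations of $H$
\emph{separating} if their kernels in $C^*(H)$ have zero intersection.

The passage to a finite index subgroup $K\times\Z$ in the next proof comes from
\cite[Thm.~3.8]{DP} and \cite[Cor.~3.2]{DW}. Instead of appealing to permanence properties of
connectivity, we carry the homotopies themselves through the induction.

\begin{proposition}\label{prop:homotopy}
Every poly-$\Z$ subgroup $H$ of $G$ has a countable separating family of null-homotopic
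representations.
\end{proposition}
\begin{proof}
We use induction on the length of the series, the case $H=\{1\}$ being clear. Let
$\varphi:H\to\Z$ be a surjective homomorphism whose kernel $K$ has such a family $\mathcal{F}$.
Choose $u\in H$ with $\varphi(u)=1$ and, by Lemma~\ref{lem:center}(a), a central element $z$ with
$m=\varphi(z)>0$. The subgroup
\[L=\varphi^{-1}(m\Z)=K\times\langle z\rangle\]
has coset representatives $1,u,\dots,u^{m-1}$. Let $E:C^*(H)\to C^*(L)$ be the canonical
conditional expectation, which fixes $L$ and annihilates $H\setminus L$. A representation $\tau$
of $L$ induces the representation of $H$ given by the block matrices
\begin{equation}\label{eq:ind}
(\ind\,\tau)(x)=\big[\tau(E(u^{-i}xu^j))\big]_{0\leq i,j<m},\qquad x\in C^*(H).
\end{equation}
For $\sigma\in\mathcal{F}$ and a root of unity $w$, define a representation $\sigma^w$ of $L$ by
$\sigma^w(gz^n)=w^n\sigma(g)$, $g\in K$, $n\in\Z$. We check that the countably many representations
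$\ind\,\sigma^w$ form the required family.

\emph{They are separating.} Under the identification $C^*(L)=C(\T,C^*(K))$ we have
$\sigma^w(y)=\sigma(y(w))$. Since the roots of unity are dense in $\T$, the $\sigma^w$ are a
separating family for $L$. If every $\ind\,\sigma^w$ annihilates $x$, the column $j=0$ of
\eqref{eq:ind} therefore gives $E(u^{-i}x)=0$ for all $i$. Hence
$x=\sum_{i=0}^{m-1}u^iE(u^{-i}x)=0$.

\emph{They are null-homotopic.} Let $(\sigma_t)$ be a null-homotopy of $\sigma$. By \eqref{eq:ind},
$\pi_t=\ind\,(\sigma_t)^w$ is a continuous path of representations ending at $\ind\,\sigma^w$. For
$g\in K$ we have $\pi_0(g)=\mathrm{diag}\big(\sigma_0(u^{-i}gu^i)\big)=1$. Thus
$\pi_0(h)=V^{\varphi(h)}$ for all $h\in H$, where $V=\pi_0(u)$. Moving $V$ to $1$ along a path of
unitary matrices deforms $\pi_0$ to the trivial representation.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:char}.}

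(i) $\Rightarrow$ (iv) This is Lemma~\ref{lem:ivt} for $A=I(G)$.

(iv) $\Rightarrow$ (ii) Suppose that a subgroup $H\neq\{1\}$ has trivial center. By
Lemma~\ref{lem:center}(a), $H$ does not map onto $\Z$. As $H$ is finitely generated, $H_1(H,\Z)$ is
finite. Proposition~\ref{prop:gap} now contradicts (iv).

(ii) $\Rightarrow$ (iii) We show that each subgroup $H$ of $G$ is poly-$\Z$, by induction on the
rank of $H\cap N$. (This is Calabi's reduction; see also \cite[Thm.~23]{Farkas}.) If the rank is
zero, then $H$ is finite, hence trivial. Otherwise (ii) and Lemma~\ref{lem:center}(b) give a
surjection $\varphi:H\to\Z$. It is nonzero on the finite index subgroup $H\cap N$, so
$\ker\varphi\cap N$ has smaller rank. Thus $\ker\varphi$ is poly-$\Z$, and so is $H$.

(iii) $\Rightarrow$ (i) Let $\pi^{(j)}:G\to U(d_j)$, $j\geq1$, be a separating sequence of
null-homotopic representations, given by Proposition~\ref{prop:homotopy}. The function
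$t\mapsto\pi^{(j)}_t(x)$ is continuous for $x\in\C[G]$, hence for all $x\in C^*(G)$, and it vanishes
at $t=0$ if $x\in I(G)$. This defines $*$-homomorphisms
\[\psi_j:I(G)\to C_0((0,1],M_{d_j}(\C))\]
whose kernels have zero intersection. For each $n$, let $r\geq 0$ be the largest integer with
$d_1+\dots+d_r\leq n$, and put
\[\Phi_n=\psi_1\oplus\dots\oplus\psi_r\oplus0:\ I(G)\to C_0((0,1],M_n(\C)).\]
For $x\neq0$ we have $\lim_n\|\Phi_n(x)\|=\sup_j\|\psi_j(x)\|>0$. So $(\Phi_n)_n$ induces an
injective map $\Phi$ as in \eqref{eq:conn} with $D_n=M_n(\C)$, and is itself a lift of $\Phi$ to a
$*$-homomorphism. Regarding each $M_n(\C)$ as an algebra of operators on $\ell^2$, we see that $G$
is connective in either formulation. \qed

\begin{remark}
If $G$ has trivial center, then $H_1(G,\Z)$ is finite by Lemma~\ref{lem:center}(a), and
Proposition~\ref{prop:gap} with $H=G$ says that $\widehat{G}\setminus\{\iota\}$ is compact and open.
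Tensoring with a character $\omega$ is a homeomorphism of $\widehat{G}$, so the same holds for
$\widehat{G}\setminus\{\omega\}$. This recovers \cite[Thm.~2.4]{DW}. Theorem~\ref{thm:a} also covers
the examples of G\k{a}sior and Szczepa\'nski \cite{GS}, some of them non-amenable, since these
contain the Hantzsche-Wendt group.
\end{remark}

\end{document}
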